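\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Elastic distances between shapes and images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distances between shapes, and between images, are often defined by joining them with a long chain of small elastic deformations. In the limit of many steps the length of a path is the time integral of the $L^2$ norm of the strain rate in the moving body. We prove that in every dimension $n\geq2$ the resulting distance between two isotopic smooth shapes is a constant multiple of the difference of the square roots of their volumes. Thus isotopic shapes of equal volume are at distance zero, and this remains so when the perimeter is kept bounded along the path. With $L^p$ in place of $L^2$ the collapse occurs exactly when $p\leq n$. For images the distance is also computed, and is the Hellinger--Kantorovich distance between their histograms.

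We then decide when the chain construction of Ball and Horner, applied to the $a^{\rm th}$ power of their nonlinear elastic matching energy, gives a metric. If the domain is held fixed it does so if and only if $a\leq\frac12$, which confirms their conjecture for $a=\frac12$. If the domain may vary it does so if and only if $a\leq\frac1n$ and $a<\frac12$.
\end{abstract}

\section{Introduction}

This paper is about the distances that are obtained by composing elastic deformations. We start from the model of Ball \& Horner \cite{BH}. An image is a pair $P=(\om,c)$, consisting of a bounded Lipschitz domain $\om\subset\R^n$ and a measurable intensity $c:\om\to K$, where $K\subset\R^m$ is compact, convex and not a single point. We assume that $n\geq2$. The cost of matching $P$ with $P'=(\om',c')$ is
\begin{equation}\label{E}
E(P,P')=\inf_y I(y),\qquad I(y)=\int_\om\psi(c(x),c'(y(x)),Dy(x))\,dx,
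\end{equation}
where $y$ runs over orientation-preserving Sobolev homeomorphisms of $\om$ onto $\om'$. To obtain a triangle inequality one passes to chains of images, and defines for $a>0$
\begin{equation}\label{rho}
\rho_a(P,P')=\inf\Big\{\sum_{i=1}^NE(P_{i-1},P_i)^a:\ N\geq1,\ P_0=P,\ P_N=P'\Big\}.
\end{equation}
We write $\rho_a^\om$ when all images in the chain are required to have the same domain $\om$. Ball \& Horner \cite[Section 3.5]{BH} suggest that $\rho^\om_{1/2}$ is a metric, and leave open both this and the treatment of different domains.

If the domains vary, the intensities are ignored and the steps become small, then $\rho_{1/2}$ formally becomes the case $p=2$ of
\begin{equation}\label{dp}
d_p(\om,\om')=\inf\int_0^1\Big(\int_{\om_t}Q(Dv_t)^{p/2}\,dx\Big)^{1/p}dt.
\end{equation}
Here the body $\om_t$ is carried from $\om$ to $\om'$ by the velocity $v_t$, and $Q$ is the quadratic form of isotropic linear elasticity,
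\begin{equation}\label{Q}
Q(G)=\mu\Big|\frac{G+G^T}2-\frac{\tr G}n\1\Big|^2+\kappa(\tr G)^2,\qquad\mu,\kappa>0.
\end{equation}
This is the elastic deformation distance of Fuchs, J\"uttler, Scherzer \& Yang \cite{FJSY}. It is also the Riemannian distance of the viscous fluid shape space of Wirth, Bar, Rumpf \& Sapiro \cite{WBRS}, for which a discrete geodesic calculus is developed in \cite{RW}. Cracks were seen in the computed paths of \cite{WBRS}, and a perimeter term was added to suppress them. To our knowledge it has not been determined whether $d_2$ separates shapes.

Several related results are known. Michor \& Mumford \cite{MM} discovered that the $L^2$ metrics on spaces of submanifolds and of diffeomorphisms have zero geodesic distance. They also showed that on diffeomorphism groups a first-order term prevents this; see Jerrard \& Maor \cite{JM} for fractional orders. The integrand in \eqref{dp} is of first order, but the outside of the body is not charged, and this turns out to be decisive. Closest in spirit is the work of Liu, Pego \& Slep\v cev \cite{LPS}. By breaking a body into droplets they show that the kinetic energy of incompressible motions relaxes to the Wasserstein distance between shapes. In our constructions the body stays smooth and embedded, keeps its topology and reaches its target exactly.

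The hypotheses are set out in Section \ref{model}. In Section \ref{shapes} we prove the main result (Theorem \ref{main}), that for isotopic smooth shapes
\[
d_p(\om,\om')=p\sqrt\kappa\,\big||\om|^{1/p}-|\om'|^{1/p}\big|\qquad\text{if }1\leq p\leq n.
\]
Thus each isotopy class collapses to a half-line, and the shear modulus $\mu$ plays no role. For $p=2$ a perimeter penalty does not prevent the collapse (Corollary \ref{penalty}). For $p>n$, on the other hand, $d_p$ separates noncongruent shapes.

In Section \ref{images} we restore the intensities and pass to the limit $N\to\infty$ in the morphing problem with variable domains, without any higher-order term. The limit depends only on the histograms of the two images, and is given explicitly in Theorem \ref{hist}.

In Section \ref{metrics} we determine the exponents $a$ for which $\rho^\om_a$ and $\rho_a$ are metrics (Theorems \ref{fixed} and \ref{free}). In particular $\rho^\om_{1/2}$ is a metric while $\rho_{1/2}$ is not, and a smaller exponent gives a metric for images with different domains. Section \ref{remarks} contains some comments on computation and on what remains open.

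\section{Nonlinear elasticity model and paths of shapes}\label{model}

A map $y:\om\to\om'$ is admissible in \eqref{E} if it is a homeomorphism such that $y$ and $y^{-1}$ belong to $W^{1,n}$ and $\det Dy>0$ a.e. If there is no such map then $E=\infty$. Admissible maps and their inverses preserve null sets, and
\begin{equation}\label{cov}
\int_\om\varphi(y)\det Dy\,dx=\int_{\om'}\varphi\,dz
\end{equation}
for measurable $\varphi\geq0$ (see \cite{FG}). By a rigid motion we always mean a proper one. Two images are \emph{equivalent} if $\om'=R\om$ and $c'\circ R=c$ a.e. for a rigid motion $R$.

Let $M^{n\times n}_+$ denote the matrices with positive determinant, and let $\delta(A)=\dist(A,SO(n))$. We assume that $\psi:K\times K\times M_+^{n\times n}\to[0,\infty)$ is continuous and satisfies the following conditions.

\medskip
\noindent(H1) (\emph{Invariance}) $\psi(c,c',RAR')=\psi(c,c',A)$ for $R,R'\in SO(n)$.

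\smallskip
\noindent(H2) (\emph{Symmetry}) $\psi(c,c',A)=\psi(c',c,A^{-1})\det A$.

\smallskip
\noindent(H3) (\emph{Lower bound}) $\psi(c,c',A)\geq\gamma\,(|c-c'|^2+\delta(A)^2+\delta(A)^n)$ for some $\gamma>0$.

\smallskip
\noindent(H4) (\emph{Upper bound}) For $A$ in any compact subset of $M_+^{n\times n}$ we have $\psi(c,c',A)\leq C(|c-c'|^2+\delta(A)^2)$, with $C$ depending on the subset.
\medskip

By (H1) and (H2), $E$ is symmetric and depends only on equivalence classes \cite{BH}. We do not need the infimum in \eqref{E} to be attained, so polyconvexity is not assumed. Writing $J=\det A$, we deduce from (H3) that
\begin{equation}\label{basic}
|c-c'|^2+(\sqrt J-1)^2\leq C\psi,\qquad 1+J\leq C(1+\psi).
\end{equation}

The hypotheses hold for the two main examples of \cite{BH},
\begin{equation}\label{examples}
\psi=\Psi(A)+(1+J)|c-c'|^2,\qquad\psi=\Psi(A)+(1+J^{-1})|c-c'J|^2,
\end{equation}
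in which $\Psi(A)=\sum_i\sigma_i^\alpha+J\sum_i\sigma_i^{-\alpha}+h(J)$. Here the $\sigma_i$ are the singular values of $A$, $\alpha\geq n$, and $h$ is convex and bounded below with $h(J)=Jh(1/J)$ and $h'(1)=-n$. We require in addition that $h\in C^2$ and $h''(1)>0$, so that the minimum of $\Psi$ on $SO(n)$ is nondegenerate.

A \emph{shape} is a bounded connected open set with $C^\infty$ boundary. A \emph{motion} of a shape $\om$ is a family of embeddings $\phi_t:\bar\om\to\R^n$, $0\leq t\leq1$, with $\phi_0$ the identity, which is continuous in $t$ and is smooth in $(t,x)$ on each of finitely many closed time intervals covering $[0,1]$. We put $\om_t=\phi_t(\om)$ and $v_t=\partial_t\phi_t\circ\phi_t^{-1}$, and denote the integral in \eqref{dp} by $\ell_p$. Since $\ell_p$ does not depend on the parametrisation we also use other time intervals. Two shapes are \emph{isotopic} if a motion takes one onto the other, and the infimum in \eqref{dp} is over all such motions.

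A motion gives a chain of admissible maps $y_i=\phi_{i/N}\circ\phi_{(i-1)/N}^{-1}$, for which
\begin{equation}\label{sample}
Dy_i=\1+N^{-1}Dv_{(i-1)/N}+O(N^{-2})
\end{equation}
uniformly, apart from a bounded number of indices for which $Dy_i=\1+O(N^{-1})$.

\section{Distance between shapes}\label{shapes}

\subsection{Collapse theorem}

\begin{theorem}\label{main}
Let $\om,\om'\subset\R^n$ be isotopic shapes.
\begin{enumerate}
\item[\rm(i)] If $1\leq p\leq n$ then
\begin{equation}\label{formula}
d_p(\om,\om')=p\sqrt\kappa\,\big||\om|^{1/p}-|\om'|^{1/p}\big|.
\end{equation}
\item[\rm(ii)] If $1\leq p\leq2$ there is $M=M(\om,\om')<\infty$ such that \eqref{formula} still holds when only motions with $\sup_t\Per\om_t\leq M$ are allowed.
\item[\rm(iii)] If $n<p<\infty$ then $d_p(\om,\om')=0$ only if $\om'=R\om$ for a rigid motion $R$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are proved in this section, and (iii) in Section \ref{variable}. The idea is that a thin cut can be made in the body, and later closed, at almost no cost. While it is open the material on its two sides can slide. As in \cite{JM}, small sets are moved cheaply by means of logarithmic cut-off functions. Recall that for $0<2r<s$ there is a smooth function on $\R^k$, $k\geq2$, with values in $[0,1]$, equal to $1$ on $B(0,r)$ and supported in $B(0,s)$, whose gradient has $L^k$ norm at most $C(\log(s/r))^{1/k-1}$.

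\subsection{Sliding along a chord}

A \emph{chord} of $\om$ is an open segment in $\om$ which meets $\partial\om$ transversally at both ends. A \emph{tube} for $\om$ is a cylinder which in suitable Cartesian coordinates $x=(x',x_n)$ has the form $Z=B\times L$, with $B\subset\R^{n-1}$ an open ball and $L$ a bounded open interval, such that
\[
\bar\om\cap\bar Z=\{x:\ x'\in\bar B,\ h^-(x')\leq x_n\leq h^+(x')\}
\]
for smooth functions $h^-<h^+$ on $\bar B$ with values in $L$. Every chord lies on the axis of arbitrarily thin tubes. If $g\in C_0^\infty(B)$ and $h^\pm+g$ take values in $L$, we put for $0\leq t\leq1$
\[
S_t(x)=x+tg(x')e_n\quad\text{in }\om\cap Z,\qquad S_t(x)=x\quad\text{in }\om\setminus Z.
\]
We call $S=S_1$ a \emph{slide}. It is a volume-preserving diffeomorphism of $\om$ onto a shape $S\om$.

\begin{lemma}\label{slide}
Let $1\leq p\leq n$, let $S$ be a slide and let $\ep>0$. There is a motion with $\phi_1(\om)=S\om$ and $\ell_p<\ep$, such that $|\phi_1-S|<\ep$ outside a set of measure less than $\ep$.
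\end{lemma}

\begin{proof}
We use parameters $\eta,w,\tau,\varrho$, each chosen small depending on the preceding ones, with $\eta/w$ an integer. The constant $C$ is independent of all four. In the coordinates $(x',u_t)$, where
\[
u_t=\frac{x_n-h^-(x')-tg(x')}{h^+(x')-h^-(x')},
\]
the set $S_t\om\cap Z$ is $B\times(0,1)$. These changes of coordinates alter the $W^{1,p}$ norm of a vector field by a factor of at most $C$. We write $u=u_0$.

Let $\Theta:\R\to\R$ be smooth, with $|\Theta(s)-s|\leq\eta$ and $\Theta'=0$ outside the $w$-neighbourhood of $\eta\Z$. Set $\tilde g(x')=g(\Theta(x_1),\ldots,\Theta(x_{n-1}))$. Let $\Gamma$ be the union of the closed cubes of the grid $w\Z^{n-1}$ which meet both the support of $\tilde g$ and one of the hyperplanes $x_i\in\eta\Z$. Then $\Gamma\subset B$ and
\begin{equation}\label{gap}
|\tilde g-g|\leq C\eta,\qquad\nabla\tilde g=0\text{ outside }\Gamma,\qquad|\Gamma|\leq Cw/\eta.
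\end{equation}
On a cube of $\Gamma$ with centre $z$ put $N(x')=2w^{-1}\|x'-z\|_q$, where $\|\cdot\|_q$ is the $\ell^q$ norm. Choose the even integer $q$ and $\lambda_1<1$ so that $\{N\leq\lambda_1\}$ fills all but a fraction $\tau$ of the cube. Note that $|\nabla N|\leq2/w$ whatever the value of $q$. Let $\lambda_0=2\varrho/w$. Steps 1 and 2 are carried out in the coordinates $(x',u)$, above all cubes of $\Gamma$ simultaneously.

\emph{Step 1: drilling.} We first push a dent into the face $u=1$. Between the heights $1-3\varrho$ and $1-\varrho$ it is to be the cylinder $\{N\leq\lambda_0\}$. It has a rounded lip above this range, and is closed by a cap of height $\varrho$ below it. This is done by a fixed compactly supported isotopy of a half-space, scaled by the factor $\varrho$, and the length is $O(\varrho^{n/p})$.

Next we lower the cap with unit speed until its top is at height $\eta/2$. We use the velocity $-\chi_t\partial_u$, where $\chi_t=1$ near the current cap and $\chi_t=0$ near the lip and the two faces. Since this field is tangent to the cylindrical wall, its only effect on the shape is to lengthen the hole. For $t\leq\varrho^{1/2}$ let $\chi_t$ be a standard cut-off function on the scale $\varrho$, whose $W^{1,p}$ norm is $O(\varrho^{n/p-1})=O(1)$. For later times let it be a logarithmic cut-off function between the radii $C\varrho$ and $\varrho^{1/2}$. Its $W^{1,p}$ norm tends to zero with $\varrho$, because $p\leq n$. Thus the length of Step 1 tends to zero as $\varrho\to0$.

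\emph{Step 2: widening.} Let $\theta$ be smooth, with $\theta=1$ on $(-\infty,\frac14]$ and $\theta=0$ on $[\frac12,\infty)$. We take $\lambda\in[\lambda_0,\lambda_1]$ as the time, and use the horizontal velocity
\[
\xi_\lambda(x')=\frac{x'-z}\lambda\,\theta\Big(\frac{N(x')-\lambda}{\beta}\Big),\qquad\beta=\min(\lambda,1-\lambda).
\]
It is supported inside the cube, and at time $\lambda$ the cross-section of the hole is $\{N\leq\lambda\}$. We have $|D\xi_\lambda|\leq C/\lambda$ on $\{N\leq\lambda\}$, a set of measure at most $Cw^{n-1}\lambda$. On the rest of the support, which has measure at most $Cw^{n-1}\beta$, we have $|D\xi_\lambda|\leq C/\beta$. Summing over the cubes gives
\begin{equation}\label{widen}
\|\xi_\lambda\|_{W^{1,\infty}}\leq C\beta^{-1},\qquad\|\xi_\lambda\|_{W^{1,p}}\leq C(w/\eta)^{1/p}\beta^{1/p-1}.
\end{equation}
So the length of Step 2 is at most $C(w/\eta)^{1/p}$.

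Call the resulting shape $\om^*$. In the range $\eta\leq u\leq1-\eta$ it is a product $B^*\times[\eta,1-\eta]$, and $|B^*\cap\Gamma|\leq C\tau$.

\emph{Step 3: sliding.} Let $\chi\in C_0^\infty(\eta,1-\eta)$ satisfy $0\leq\chi\leq1$, $\chi=1$ on $[2\eta,1-2\eta]$ and $|\chi'|\leq C/\eta$. In the original coordinates let
\[
v_t=\big(g+\chi(u_t)(\tilde g-g)\big)e_n\quad\text{in }Z,\qquad v_t=0\quad\text{elsewhere}.
\]
The difference $v_t-ge_n$ is tangent to the boundary of $S_t\om^*$, since that boundary is vertical where $\chi(u_t)\neq0$. Hence the flow of $v_t$ carries $\om^*$ onto $S_t\om^*$. Consider the thin walls, where $x'\in B^*\cap\Gamma$ and $\eta<u_t<1-\eta$. They have volume at most $C\tau$, and there $|Dv_t|\leq C(\eta,w)$. In the rest of the body \eqref{gap} gives $|Dv_t|\leq C$, and $Dv_t=0$ unless $u_t<2\eta$ or $u_t>1-2\eta$. The length of Step 3 is therefore at most $C\eta^{1/p}+C(\eta,w)\tau^{1/p}$.

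\emph{Step 4: closing.} We run Steps 2 and 1 backwards, now in the coordinates $(x',u_1)$. This takes $S\om^*$ onto $S\om$, with the same bounds.

Altogether
\[
\limsup_{\varrho\to0}\ell_p\leq C\eta^{1/p}+C(w/\eta)^{1/p}+C(\eta,w)\tau^{1/p},
\]
which can be made arbitrarily small. A point of $\om\cap Z$ with $x'\notin\Gamma$ is moved only in Step 3, and its displacement is $(g(x')+O(\eta))e_n$. This proves the last assertion.
\end{proof}

The perimeter is unbounded in this construction. For $p\leq2$ that can be avoided by making one cut at a time. We call $g$ \emph{radial} if $g(x')=G(r)$, where $r$ is the distance to the centre of $B$ and $G$ is monotone and constant near $0$.

\begin{lemma}\label{perimeter}
Let $1\leq p\leq2$. For each $\Lambda$ there is $r_*>0$ with the following property. Suppose that the tube has radius $r_0<r_*$ and that $|\nabla h^\pm|<\Lambda$. Let $g$ be radial with $|g|<\min(r_0,l/10)$, where $l=\min(h^+-h^-)$. Then there are motions from $\om$ to $S\om$ of arbitrarily small length along which
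\[
\Per\om_t\leq\Per\om+4\diam\om+1.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality we may take $p=2$. Reversing $e_n$ if necessary, we may suppose that $G$ is nonincreasing. Choose a smooth vertical coordinate $s$, with $\partial s/\partial x_n>0$, which equals $x_n-h^-$ within $l/3$ of the lower graph and $l+x_n-h^+$ within $l/3$ of the upper graph. Inside $Z$ every shape that we use is described by a profile in the $(r,s)$ plane. The initial profile is $\{0<s<l\}$ and the final one is $\{G(r)<s<l+G(r)\}$. A planar vector field supported at a fixed distance from the axis $r=0$ induces a field in $\R^n$ with comparable $W^{1,2}$ norm.

Given $\eta>0$, choose a step function $\tilde G=\sum_ja_j1_{\{r<r_j\}}$ with distinct $r_j$ in the support of $G'$, and with $a_j>0$, $\sum_ja_j=G(0)$ and $|\tilde G-G|\leq\eta$. We create its jumps one after another. Let $w$ be small depending on $\tilde G$.

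When the $j^{\rm th}$ jump is to be created, the profile is a horizontal strip near $r=r_j$. Apply Step 1 of Lemma \ref{slide} in the plane to cut two slits $|r-r_j|<w$, one from above and one from below, with monotonically rounded lips. Stop when their tips are at distance $w$ from the point $(r_j,l/2)$. The length tends to zero with $w$. The parts of the profile with $r<r_j$ and $r>r_j$ are now joined only by a ligament of diameter $O(w)$.

Let $\chi$ be a planar logarithmic cut-off function about this ligament, between the radii $Cw$ and $w^{1/2}$. Apply for unit time the velocity which equals $a_j(1-\chi)e_n$ for $r<r_j$ and zero for $r\geq r_j$. It is smooth on the closure of the body, vanishes on the ligament and is tangent to the walls of the slits. Its gradient tends to zero in $L^2$ as $w\to0$. Its effect on the profile is to raise the upper and lower edges of the inner part by $a_j$.

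Now withdraw each tip, by reversing the drilling, until it is within $O(w)$ of the nearer of its two lips. Remove the remaining dent by a fixed planar isotopy scaled by $w$. Again the length tends to zero with $w$. Each edge of the profile has acquired a vertical step of height $a_j$ with rounded corners.

When all the jumps have been created, each edge is a smooth monotone curve within distance $C\eta$ of its final position. It agrees with that position near the axis and near the side of the tube. In coordinates $(\alpha,\zeta)$ rotated by $45^\circ$, the edge and its final position are the graphs of smooth $1$-Lipschitz functions $f_0,f_1$ with $|f_1-f_0|\leq C\eta$. We move it through the graphs of $f_t=(1-t)f_0+tf_1$, using the velocity
\[
(f_1-f_0)(\alpha)\,\theta\big(|\zeta-f_t(\alpha)|/\eta\big)\,\partial_\zeta.
\]
This field has bounded gradient and its support has measure $O(\eta)$, so the length is $O(\eta^{1/2})$, uniformly in $w$. Choosing $\eta$ and then $w$ makes the total length arbitrarily small.

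At every time the boundary in $Z$ consists of the walls of at most one pair of slits, together with surfaces whose profiles have length $O(r_0)$ and lie where $s-x_n$ has gradient at most $\Lambda$. The latter have area at most $C(\Lambda)r_0^{n-1}$. The walls have area at most $2|S^{n-2}|r_0^{n-2}\diam\om$, where $|S^0|=2$. The bound on the perimeter follows if $r_*$ is small.
\end{proof}

\subsection{General changes of shape}

The \emph{normal velocity} of a slide is the function on $\partial\om$ which equals $g(x')\,e_n\cdot\nu$ in $Z$ and zero elsewhere, $\nu$ being the outward normal. It has mean value zero.

\begin{lemma}\label{dense}
Consider the slides with radial $g$, in tubes thin enough for Lemma \ref{perimeter}. Their normal velocities span a dense subspace of $\{\vartheta\in C^1(\partial\om):\int_{\partial\om}\vartheta\,dA=0\}$.
\end{lemma}

\begin{proof}
Let $T\in C^1(\partial\om)^*$ annihilate these functions. We regard $T$ as a generalised function on $\partial\om$ by means of the area measure. By the Hahn--Banach theorem it suffices to show that $T$ is constant.

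Take a chord with direction $e_0$ and ends $x^-,x^+$, and a thin tube about it. Let $T^\pm$ be the pull-backs of $T$ to $B$ by the maps $x'\mapsto(x',h^\pm(x'))$. Since $e_n\cdot\nu\,dA=\pm dx'$ on the two graphs, $T^+-T^-$ annihilates all radial mollifiers of small radius centred at points of $B$. Hence $T^+=T^-$.

The same applies to nearby chords. For $e$ near $e_0$ let $\pi_e$ be the projection in the direction $e$ from a neighbourhood of $x^+$ in $\partial\om$ to a neighbourhood of $x^-$. We have shown that $T=T\circ\pi_e$ near $x^+$. So near $x^-$ the distribution $T$ is invariant under the maps $\pi_e\circ\pi_{e_0}^{-1}$. Differentiating with respect to $e$ at $e_0$ gives $n-1$ smooth vector fields which annihilate $T$. They are linearly independent at $x^-$, because the chord has positive length and is transversal there. Therefore $T$ is constant near $x^-$, and takes the same value near $x^+$.

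Every $x\in\partial\om$ is an end of a chord. Indeed, by Sard's theorem the map $z\mapsto(z-x)/|z-x|$ on $\partial\om\setminus\{x\}$ has a regular value which points strictly into $\om$, and we follow the ray in this direction until it first meets $\partial\om$. Thus $T$ is constant on each component of $\partial\om$.

Suppose that these constants are not all equal. Divide the components into two nonempty families according to whether $T$ takes a given value, and take a shortest segment between the families. It is normal to $\partial\om$ at both ends and does not meet $\partial\om$ in between. Since $\om$ is connected, each component of $\R^n\setminus\bar\om$ has connected boundary, by the Jordan--Brouwer theorem. So the segment lies in $\om$ and is a chord, and $T$ takes the same value at its two ends. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i), (ii)}]
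Along any motion the volume $V=|\om_t|$ satisfies
\begin{equation}\label{holder}
|\dot V|\leq\int_{\om_t}|\dv v_t|\,dx\leq\kappa^{-1/2}V^{1-1/p}\Big(\int_{\om_t}Q(Dv_t)^{p/2}\,dx\Big)^{1/p}.
\end{equation}
This gives the lower bound in \eqref{formula}, and equality holds for a monotone dilation. Given an isotopy from $\om$ to $\om'$, we rescale it at each time so that the volume is constant, and then finish with a dilation. It is therefore enough to show that the ends of a smooth path $\om_t$ of constant volume are at distance zero.

In case (i) let $d=d_p$. In case (ii) let $d$ be the infimum of $\ell_p$ over motions whose perimeter is at most $\max_t(\Per\om_t+4\diam\om_t)+2$. In both cases $d$ is symmetric and satisfies the triangle inequality.

Fix $t_0$ and put $U=\om_{t_0}$. For a smooth $f$ which is small in $C^1(\partial U)$ let $U[f]$ be the shape bounded by $\{x+f(x)\nu(x):x\in\partial U\}$. Linear interpolation, with a fixed cut-off in the normal direction, gives
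\begin{equation}\label{lip}
d(U[f],U[f'])\leq C_U\|f-f'\|_{C^1}.
\end{equation}
We have $\om_{t_0+t}=U[t\vartheta+O(t^2)]$, where $\vartheta$ has mean value zero and the error is measured in $C^1$.

Given $\ep>0$, Lemma \ref{dense} provides tubes $Z_1,\ldots,Z_k$ and radial functions $g_1,\ldots,g_k$ whose normal velocities satisfy $\|\vartheta-\sum_j\vartheta_j\|_{C^1}<\ep$. A tube for $U$ is also a tube for all shapes that are close to $U$ in $C^1$. Hence for small $|t|$ we can perform the slides with $tg_1,\ldots,tg_k$ in succession. They produce a shape $U[t\sum_j\vartheta_j+O(t^2)]$, which is at distance zero from $U$ by Lemma \ref{slide} or Lemma \ref{perimeter}. By \eqref{lip},
\[
\limsup_{t\to0}|t|^{-1}d(\om_{t_0},\om_{t_0+t})\leq C_U\ep.
\]
Since $\ep$ is arbitrary, $t\mapsto d(\om_0,\om_t)$ is differentiable everywhere with derivative zero. So it vanishes identically.
\end{proof}

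\begin{remark}
For $1<p\leq n$, equality in \eqref{holder} forces the symmetric part of $Dv_t$ to be a constant multiple of $\1$. Hence a shortest path exists only between similar shapes.
\end{remark}

The perimeter regularisation of \cite{WBRS} leads in continuous time to the problem
\[
\mathcal E_\lambda(\om,\om')=\inf\int_0^1\Big(\int_{\om_t}Q(Dv_t)\,dx+\lambda\Per\om_t\Big)dt,\qquad\lambda>0,
\]
the infimum again being over motions from $\om$ to $\om'$.

\begin{corollary}\label{penalty}
Within each isotopy class, $\mathcal E_\lambda(\om,\om')$ depends only on $|\om|$ and $|\om'|$.
\end{corollary}

\begin{proof}
Let $\tilde\om$ be isotopic to $\om$ and have the same volume. By Theorem \ref{main}(ii) they are joined by a motion with $\ell_2<\ep$ and perimeter at most $M$, where $M$ is independent of $\ep$. Run at nearly constant speed over a time $\ep$, this motion costs at most $(2+\lambda M)\ep$. We attach such motions to both ends of a given path, compress that path into the interval $[\ep,1-\ep]$, and let $\ep\to0$.
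\end{proof}

\section{Image morphing with variable domains}\label{images}

\subsection{Histograms and the limit of many steps}

A motion of an image $(\om,c)$, with $\om$ a shape, consists of a motion $\phi_t$ of $\om$ and intensities $b_t:\om\to K$, where $b_0=c$ and $t\mapsto b_t$ is continuous and piecewise $C^1$ in $L^\infty$. The image at time $t$ is $(\om_t,b_t\circ\phi_t^{-1})$. Let $\cD(P,P')$ be the infimum, over motions from $P$ to $P'$, of
\begin{equation}\label{D}
\int_0^1\Big(\int_\om\big(Q(Dv_t\circ\phi_t)+2|\partial_tb_t|^2\big)\det D\phi_t\,dx\Big)^{1/2}dt.
\end{equation}
This is a pseudometric, and by linear interpolation
\begin{equation}\label{fade}
\cD((\om,c),(\om,c'))\leq\sqrt2\,\|c-c'\|_{L^2}.
\end{equation}

The \emph{histogram} of $P=(\om,c)$ is the measure $\mathfrak m_P(A)=|c^{-1}(A)|$ on $K$. For $(V,b)$ and $(V',b')$ in $[0,\infty)\times K$ put
\[
\Delta((V,b),(V',b'))^2=4\kappa\Big(V+V'-2\sqrt{VV'}\cos\min\Big(\pi,\frac{|b-b'|}{\sqrt{2\kappa}}\Big)\Big).
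\]
This is the distance on the Euclidean cone with line element $\kappa\,dV^2/V+2V|db|^2$. It satisfies
\begin{equation}\label{cone}
\Delta\leq2\sqrt\kappa\,(\sqrt V+\sqrt{V'}),\qquad\Delta^2\leq4\kappa(\sqrt V-\sqrt{V'})^2+2\sqrt{VV'}\,|b-b'|^2.
\end{equation}
The \emph{Hellinger--Kantorovich distance} is defined by
\[
\HK(\mathfrak m,\mathfrak m')^2=\inf\int_X\Delta((V,b),(V',b'))^2\,d\sigma.
\]
The infimum is over finite measure spaces $(X,\sigma)$ and measurable functions such that $b$ pushes $V\sigma$ forward to $\mathfrak m$ and $b'$ pushes $V'\sigma$ forward to $\mathfrak m'$. It was introduced independently in \cite{CPSV,KMV,LMS}, and is a metric on the finite measures on $K$; see \cite{LMS} for this formulation.

\begin{theorem}\label{hist}
Let $P,P'$ be images whose domains are isotopic shapes, and let $H=\HK(\mathfrak m_P,\mathfrak m_{P'})$.
\begin{enumerate}
\item[\rm(i)] $\cD(P,P')=H$.
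\item[\rm(ii)] If {\rm(H1)--(H4)} hold then $C^{-1}H\leq\rho_{1/2}(P,P')\leq CH$, with $C$ independent of the images. In particular $\rho_{1/2}(P,P')=0$ if and only if the histograms are equal.
\item[\rm(iii)] Suppose in addition that $\psi=\Psi(A)+(1+\det A)|c-c'|^2$, where $\Psi(\1+G)=Q(G)+o(|G|^2)$. Then
\[
\lim_{N\to\infty}\ \inf_{P_0=P,\ P_N=P'}\ N\sum_{i=1}^NE(P_{i-1},P_i)=H^2.
\]
\end{enumerate}
\end{theorem}

This should be contrasted with the work of Berkels, Effland \& Rumpf \cite{BER}. With a fixed domain and an additional term involving higher derivatives, the same scaling leads there to the metamorphosis model.

\subsection{Rearranging the intensity}

\begin{lemma}\label{rearrange}
If $\om$ is a shape and $c,c'$ have the same histogram, then $\cD((\om,c),(\om,c'))=0$.
\end{lemma}

\begin{proof}
Call a measure-preserving bijection $T:\om\to\om'$ between shapes \emph{free} if $\cD((\om,c\circ T),(\om',c))=0$ for every $c$. By \eqref{fade} it suffices to check this for $c$ continuous on $\bar\om'$. Compositions and inverses of free maps are free. So is any measure-preserving bijection of $\om$ onto $\om'$ which is a limit in measure of free ones.

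Every slide $S$ is free. Indeed, take the motion of Lemma \ref{slide} with $p=2$, and let $b_t=c\circ\phi_1$ for all $t$. Then $c\circ\phi_1\to c\circ S$ in $L^2$ as $\ep\to0$.

Let $x_0\in\om$. By Sard's theorem there are chords through $x_0$ with linearly independent directions $f_1,\ldots,f_n$. Choose tubes $Z_i$ about them so thin that the sets $\bar Z_i\cap\bar Z_j$, $i\neq j$, lie in $\om$. We use affine coordinates with basis $f_1,\ldots,f_n$. Let $W$ be a sufficiently small open coordinate cube about $x_0$, and subdivide it by a grid of small mesh $h$.

Let $X$ be a cell of $W$. For $i\neq j$ consider the discontinuous maps which translate by $hf_i$ and by $hf_j$ the rows of cells through $X$ in these directions, within $\om\cap Z_i$ and $\om\cap Z_j$. The two rows have only $X$ in common. So the commutator of the two maps is a cyclic permutation of the three cells $X$, $X-hf_i$, $X-hf_j$. Smoothing the characteristic functions of the rows gives slides $S^{(i)},S^{(j)}$ in $Z_i,Z_j$. Neither changes the shape in the tube of the other. Hence $(S^{(j)})^{-1}(S^{(i)})^{-1}S^{(j)}S^{(i)}$ is a composition of four slides which maps $\om$ onto itself. Passing to the limit, we see that the $3$-cycle is free.

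These $3$-cycles act transitively on a set of cells containing all those of $W$. A transitive group generated by $3$-cycles is the alternating group, so every even permutation of the cells of $W$ is free.

Suppose now that $c,c'$ have the same histogram and agree outside $W$. After composing both with the same quantisation of $K$, and using \eqref{fade}, we may assume that they take finitely many values. For small $h$ they are constant on cells, apart from a set of small measure, and each value occupies nearly the same proportion of cells for both. An even permutation then takes $c$ close to $c'$ in $L^2$. Hence they are at distance zero.

In the general case we again assume that $c,c'$ take finitely many values. Choose finitely many cubes $W_k$ as above whose union is connected and covers all of $\om$ except a set of measure less than $\ep$. The cubes and the level sets of $c$ and $c'$ generate a finite partition of this union. Given a small $\theta>0$, cut each member of the partition into pieces of measure $\theta$, leaving a total remainder of measure $O(\theta)$. Two pieces in a common cube can exchange their values at no cost. If $\theta$ is small then each nonempty overlap of two cubes contains a piece, so these transpositions generate all permutations of the pieces. One of these takes $c$ to a function which equals $c'$ outside a set of measure $O(\ep+\theta)$. Let $\theta\to0$ and then $\ep\to0$.
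\end{proof}

\begin{lemma}\label{continuity}
Let the domains of $P_k$ and $P$ be isotopic shapes. If $\mathfrak m_{P_k}\to\mathfrak m_P$ weakly then $\cD(P_k,P)\to0$.
\end{lemma}

\begin{proof}
The volumes converge, so Theorem \ref{main} gives motions from the domain of $P_k$ to the domain $\om$ of $P$ with $\ell_2\to0$. We carry the intensities along unchanged. The Jacobian $J=\det D\phi_t$ satisfies $\partial_t\sqrt J=\frac12\sqrt J\,(\dv v_t)\circ\phi_t$, whence $\|\sqrt J-1\|_{L^2}\leq\ell_2/(2\sqrt\kappa)$. Thus the histograms change by $o(1)$ in total variation, and we may assume that all the domains equal $\om$. By Skorokhod's representation theorem there are intensities on $\om$ with histograms $\mathfrak m_{P_k}$ which converge a.e. to an intensity with histogram $\mathfrak m_P$. Now apply Lemma \ref{rearrange} and \eqref{fade}.
\end{proof}

\subsection{Identification of the distance}

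\begin{proof}[Proof of Theorem \ref{hist}]
(i) For a motion of $P$ and for $x\in\om$, consider the curve $t\mapsto(\det D\phi_t(x),b_t(x))$ in the cone. Since $Q(G)\geq\kappa(\tr G)^2$, its squared speed is at most the inner integrand in \eqref{D}. Minkowski's inequality gives $H\leq\cD(P,P')$.

For the converse let $\ep>0$. Approximating a nearly optimal competitor for $\HK$ by simple functions gives finitely many pairs $(V_j,b_j)$, $(V_j',b_j')$, with $V_j,V_j'>0$, such that
\[
\sum_j\Delta((V_j,b_j),(V_j',b_j'))^2<H^2+\ep.
\]
We can arrange that $\sum_jV_j\delta_{b_j}$ and $\sum_jV_j'\delta_{b_j'}$ are as close as we please to $\mathfrak m_P$ and $\mathfrak m_{P'}$ in the weak topology. Join the pairs by smooth curves $(V_j(t),b_j(t))$ in $(0,\infty)\times K$ with
\[
\sum_j\int_0^1\big(\kappa\dot V_j^2/V_j+2V_j|\dot b_j|^2\big)\,dt<H^2+\ep.
\]
Take widely separated balls $B_j$ of volumes $V_j$. Take also a smooth compactly supported flow of $\R^n$ which dilates each $B_j$ so that its volume at time $t$ is $V_j(t)$.

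Attach the balls by thin tubes to the outer boundary of a tiny similar copy of $\om$. This gives a shape which is isotopic to $\om$, contains the balls, and has arbitrarily small volume outside them. Give $B_j$ the intensity $b_j(t)$, give the rest a fixed intensity, and apply the flow. The length of this motion is at most $(H^2+2\ep)^{1/2}$. By Lemma \ref{continuity} its ends can be made arbitrarily close in $\cD$ to $P$ and $P'$. Hence $\cD(P,P')\leq H$.

(ii) By \eqref{sample} and (H4), sampling a motion at many equally spaced times gives $\rho_{1/2}\leq C\cD$. Conversely, \eqref{basic} and \eqref{cone} give $\Delta((1,c),(\det A,c'))^2\leq C\psi(c,c',A)$. By \eqref{cov} the histograms of any two images therefore satisfy $\HK^2\leq CE$, and we sum along the chain.

(iii) Sampling a nearly shortest motion of nearly constant speed shows, by \eqref{sample}, that the upper limit is at most $\cD(P,P')^2$.

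For the lower limit, take a chain $P_i=(\om_i,c_i)$ with admissible maps $y_i$, and put $Y_i=y_i\circ\cdots\circ y_1$. For a.e. $x\in\om$ define $V_0=1$ and
\[
A_i=Dy_i(Y_{i-1}(x)),\quad V_i=V_{i-1}\det A_i,\quad b_i=c_i(Y_i(x)),\quad e_i=V_{i-1}\psi(b_{i-1},b_i,A_i).
\]
Repeated use of \eqref{cov} shows that $\int_\om e_i\,dx=I(y_i)$, and that $b_N$ pushes $V_N\,dx$ forward to $\mathfrak m_{P'}$. No Sobolev regularity of $Y_i$ is needed.

Fix $\ep>0$. By (H1), (H3), \eqref{cone} and the expansion of $\Psi$, there is $\sigma>0$ such that
\[
\psi(c,c',A)\leq\sigma\quad\Longrightarrow\quad\Delta((1,c),(\det A,c'))^2\leq(1+\ep)^2\psi(c,c',A).
\]
For a given $x$, call the $i^{\rm th}$ step small if $\psi(b_{i-1},b_i,A_i)\leq\sigma$, and large otherwise. By homogeneity a small step has length at most $(1+\ep)\sqrt{e_i}$ in the cone. At a large step \eqref{basic} gives $V_{i-1}+V_i\leq C_\ep e_i$. We pass directly from the beginning of the first large step to the end of the last one, using the first inequality in \eqref{cone}. This yields
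\[
\Delta((1,b_0),(V_N,b_N))\leq\big((1+\ep)\sqrt N+C_\ep'\big)\Big(\sum_ie_i\Big)^{1/2}.
\]
Squaring and integrating, we obtain $H^2\leq((1+\ep)\sqrt N+C'_\ep)^2\sum_iI(y_i)$. Let $N\to\infty$ and then $\ep\to0$.
\end{proof}

\section{When the chain construction gives a metric}\label{metrics}

Throughout this section we assume (H1)--(H4). We use the rigidity theorem of Friesecke, James \& M\"uller \cite{FJM} (see \cite{CS} for $p\neq2$). It states that if $U$ is a bounded Lipschitz domain, $1<p<\infty$ and $y\in W^{1,p}(U,\R^n)$, then there is a rigid motion $R$ with
\begin{equation}\label{rigidity}
\|y-R\|_{W^{1,p}(U)}\leq C\|\delta(Dy)\|_{L^p(U)}.
\end{equation}
The constant is uniform over families of uniformly bi-Lipschitz equivalent domains.

\subsection{A fixed domain}

Let $\om$ be a bounded Lipschitz domain, and let $\mathcal G$ be the compact group of rigid motions which preserve $\om$.

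\begin{theorem}\label{fixed}
If $a\leq\frac12$ then $\rho_a^\om$ is a metric on the equivalence classes of images with domain $\om$. More precisely, $\rho_a^\om(c_k,c)\to0$ if and only if $\min_{g\in\mathcal G}\|c_k-c\circ g\|_{L^2}\to0$. If $a>\frac12$ then $\rho_a^\om$ vanishes identically.
\end{theorem}

The difficulty noted in \cite{BH} is that a composition of Sobolev homeomorphisms need not be a Sobolev map. We avoid it by letting the maps act isometrically on $L^2$, as in the square-root description of densities in \cite{KLMP}.

\begin{lemma}\label{near}
If $y:\om\to\om$ is admissible, there is $g\in\mathcal G$ with $\|y-g\|_{L^2}\leq C\,I(y)^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $I(y)\leq1$. Let $R$ be given by \eqref{rigidity} with $p=2$. It lies in a fixed compact set of rigid motions.

For a rigid motion $R'$ let $L_k(R')$ be the linear functional $\varphi\mapsto\int_\om\varphi(R'x)\,dx$ on the polynomials of degree at most $k$. The map $L_k$ is an orbit map for a finite-dimensional representation. The stabilisers $\mathcal G_k=\{R':L_k(R')=L_k(\mathrm{id})\}$, $k\geq1$, form a decreasing sequence of compact Lie groups, whose intersection is $\mathcal G$ by the Weierstrass theorem. Such a sequence is eventually constant, so $\mathcal G_k=\mathcal G$ for some $k$. For this $k$ the map $L_k$ induces an injective immersion of the space of cosets of $\mathcal G$. Hence on compact sets
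\[
\dist(R,\mathcal G)\leq C|L_k(R)-L_k(\mathrm{id})|.
\]
With $J=\det Dy$, \eqref{cov} and \eqref{basic} give, for each fixed polynomial $\varphi$,
\begin{align*}
\Big|\int_\om(\varphi(Rx)-\varphi(x))\,dx\Big|&=\Big|\int_\om(\varphi(Rx)-\varphi(y)J)\,dx\Big|\\
&\leq C\big(\|y-R\|_{L^2}+\|\sqrt J-1\|_{L^2}\big)\leq C\,I(y)^{1/2}.
\end{align*}
The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Linear interpolation of the intensities in $N$ steps gives
\begin{equation}\label{crossfade}
\rho_a^\om(c,c')\leq CN^{1-2a}\|c-c'\|_{L^2}^{2a}.
\end{equation}
This proves the statement for $a>\frac12$, and one of the two implications for $a\leq\frac12$. For the other it suffices to treat $a=\frac12$, since $E^{1/2}\leq E^a$ when $E\leq1$.

For an admissible $y$ define $U_y\varphi=(\varphi\circ y)\sqrt{\det Dy}$. By \eqref{cov} this is a linear isometry of $L^2(\om,\R^m)$. Take a chain $c_0,\ldots,c_N$ with admissible maps $y_i$, put $s=\sum_iI(y_i)^{1/2}$, and let $g_i$ be given by Lemma \ref{near}. For $\varphi\in C_0^\infty(\R^n,\R^m)$, \eqref{basic} and the boundedness of $K$ give
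\[
\|U_{y_i}c_i-c_{i-1}\|_{L^2}\leq C\,I(y_i)^{1/2},\qquad\|U_{y_i}\varphi-U_{g_i}\varphi\|_{L^2}\leq C\|\varphi\|_{C^1}I(y_i)^{1/2}.
\]
Let $U=U_{y_1}\cdots U_{y_N}$ and $g=g_N\circ\cdots\circ g_1$. Then $\|Uc_N-c_0\|_{L^2}\leq Cs$. Also
\[
U\varphi-\varphi\circ g=\sum_{i=1}^NU_{y_1}\cdots U_{y_{i-1}}(U_{y_i}-U_{g_i})U_{g_{i+1}}\cdots U_{g_N}\varphi.
\]
Rigid motions preserve the $C^1$ norm, so the right-hand side has $L^2$ norm at most $C\|\varphi\|_{C^1}s$. Consequently
\[
\min_{g\in\mathcal G}\|c_0-c_N\circ g\|_{L^2}\leq2\|c_N-\varphi\|_{L^2}+C(1+\|\varphi\|_{C^1})\,\rho^\om_{1/2}(c_0,c_N).
\]
Apply this to chains from $c_k$ to $c$, let $k\to\infty$, and then let $\varphi\to c$ in $L^2$.
\end{proof}

\subsection{Variable domains}\label{variable}

\begin{theorem}\label{free}
The function $\rho_a$ is a metric on the equivalence classes of images, with the value $\infty$ allowed, if and only if $a\leq\frac1n$ and $a<\frac12$.
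\end{theorem}

The positive part rests on showing that a short chain cannot drill into the body. The same mechanism will give Theorem \ref{main}(iii). For a shape $U$ write $U_r=\{x\in U:\dist(x,\partial U)>r\}$. If $r_0$ is small, the sets $U_r$ with $0\leq r\leq r_0$ are uniformly bi-Lipschitz equivalent. By the homotopy invariance of the degree, a continuous map $y$ satisfies
\begin{equation}\label{degree}
|y(x)-x|\leq\ep\text{ on }\bar U_r\quad\Longrightarrow\quad y(U_r)\supset U_{r+\ep}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{free}]
\emph{Sufficiency.} Suppose that $\rho_a(P,P')=0$, where $P=(\om,c)$ and $P'=(\om',c')$. Fix a shape $U$ with $\bar U\subset\om$. The constants below depend on $U$ but not on the chain.

Consider first an admissible map $y$ between two images, whose domain contains $U_r$ for some $r\leq r_0/2$, and suppose that $h=I(y)^a$ is small. We claim that, after a rigid motion of the second image,
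\begin{equation}\label{sup}
|y(x)-x|\leq Ch\quad\text{on }\bar U_{r+3h}.
\end{equation}
By \eqref{rigidity} we may assume that $\|y-\mathrm{id}\|_{W^{1,2}(U_r)}\leq C\,I(y)^{1/2}$, and that $h>0$. Let $x\in\bar U_{r+3h}$. Since $I(y)\leq h^n$, (H3) gives $\|Dy\|_{L^n(B(x,2h))}\leq Ch$. By Morrey's inequality on a suitable sphere about $x$ with radius between $h$ and $2h$, the image of that sphere has diameter at most $Ch$. As $y$ is a homeomorphism, the same is true of $y(B(x,h))$. On the other hand, Sobolev's inequality gives
\[
\frac1{|B(x,h)|}\int_{B(x,h)}|y-\mathrm{id}|\,dz\leq Ch^{-n/q}I(y)^{1/2}\leq Ch.
\]
For $n\geq3$ we take here $q=2n/(n-2)$ and use $a\leq\frac1n$. For $n=2$ we take $q$ large and use $a<\frac12$. This proves \eqref{sup}.

Now take a chain $P_i=(\om_i,c_i)$ from $P$ to $P'$, with maps $y_i$, for which the numbers $h_i=I(y_i)^a$ have a small sum $s$. Apply \eqref{sup} and \eqref{degree} inductively, moving each image rigidly in turn. With $r_i=C_1(h_1+\cdots+h_i)$ for a suitable $C_1$, we obtain sets $W_i=U_{r_{i-1}+3h_i}\subset\om_{i-1}$ such that
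\begin{equation}\label{induct}
|y_i-\mathrm{id}|\leq Ch_i\text{ on }W_i,\qquad U_{r_i}\subset y_i(W_i)\subset\om_i.
\end{equation}
For $\varphi\in C_0^\infty(U_{r_0})$, \eqref{cov}, \eqref{basic} and \eqref{induct} give
\[
\Big|\int(c_i-c_{i-1})\varphi\,dx\Big|=\Big|\int_{W_i}\big(c_i(y_i)\varphi(y_i)\det Dy_i-c_{i-1}\varphi\big)\,dx\Big|\leq C_\varphi h_i.
\]
Summing, we find a rigid motion $R_s$ with
\[
R_sU_{C_1s}\subset\om',\qquad\Big|\int(c'\circ R_s-c)\varphi\,dx\Big|\leq C_\varphi s.
\]
The $R_s$ lie in a compact set. Letting $s\to0$ along a subsequence gives $R$ with $RU\subset\om'$ and $c'\circ R=c$ a.e. in $U_{r_0}$. We can choose $U$ and $r_0$ so that $U_{r_0}$ contains any given compact subset of $\om$. A further passage to the limit gives $R\om\subset\om'$ and $c'\circ R=c$ a.e. in $\om$. By symmetry $|\om|=|\om'|$. Since a Lipschitz domain is the interior of its closure, $R\om=\om'$.

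\emph{Necessity.} For $a>\frac12$ use \eqref{crossfade}, and for $a=\frac12$ use Theorem \ref{hist}(ii). It remains to treat $\frac1n<a<\frac12$. Let $\om$ be a ball, and let $S$ be a slide such that $S\om$ is not a ball. Give all images the same constant intensity. We divide the motion of Lemma \ref{slide} into steps and estimate their energies by (H4).

In Step 1 we use standard cut-off functions throughout. Making the dents is one step, and lowering the caps takes $O(1/\varrho)$ further steps. For fixed $\eta,w,\tau$, each of these has gradient in a fixed compact subset of $M^{n\times n}_+$ and is the identity outside a set of measure $O(\varrho^n)$. The contribution to \eqref{rho} is $O(\varrho^{na-1})$, which tends to zero.

We divide Step 2 at the times $\lambda=2^{-k}$ and $\lambda=1-2^{-k}$. By \eqref{widen}, each resulting map has gradient in a compact subset of $M_+^{n\times n}$ independent of the parameters, and has energy at most $C2^{-k}w/\eta$. The contribution is at most $C(w/\eta)^a$.

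We take Step 3 as a single step. Trajectories do not enter or leave the thin walls, and on all other trajectories $|Dv_t|\leq C$. On the latter the distance of the deformation gradient from $\1$ is at most $C\int_0^1|Dv_t|\,dt$. So the energy is at most $C\eta+C(\eta,w)\tau$.

Step 4 is treated like Steps 1 and 2. Choosing the parameters in the same order as before, we find that the inequivalent images on $\om$ and $S\om$ are at distance zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
Suppose that $d_p(\om,\om')=0$, and fix a shape $U$ with $\bar U\subset\om$. Sample a motion from $\om$ to $\om'$ at many times, and let $h_i$ be the $L^p$ norm of $\delta(Dy_i)$ over the domain of $y_i$. By \eqref{sample}, $\sum_ih_i\leq C\ell_p+o(1)$, which can be made arbitrarily small. Since $p>n$, \eqref{rigidity} and Morrey's inequality give \eqref{sup} for $y_i$ with $h=h_i$. So \eqref{induct} holds, and we conclude as above that $\om'=R\om$.
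\end{proof}

\section{Remarks on computation and open questions}\label{remarks}

Theorem \ref{hist}(iii) and Corollary \ref{penalty} concern global infima. They do not exclude useful local minimisers, and for a fixed number of steps the discrete problems remain meaningful. However, for a first-order model with a free boundary, the global minimum loses all information about shape other than volume and isotopy class as the number of steps tends to infinity. A perimeter term does not change this for the continuous-time problem. In the plane our cut of width $w$ has length $\ell_2$ of order $(\log(1/w))^{-1/2}$. This slow decay may be why the collapse is hard to observe on practical meshes, but we have not proved a matching lower bound.

The results give three ways of restoring a metric without higher derivatives. One may fix the domain, use an exponent $p>n$ in \eqref{dp}, or use a smaller power of the matching energy as in Theorem \ref{free}.

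We have proved the collapse only for smooth domains, and the perimeter bound only for $p\leq2$. We do not know whether that bound holds for $2<p\leq n$, or whether shortest paths exist for $p>n$ in a suitable class of nonsmooth motions. The questions in \cite{BH} on the regularity of minimisers of \eqref{E} are not addressed here.

\end{document}
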